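\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\WW}{\mathcal W}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\e}{\epsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\inner}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{The sharp rate in the small-mass limit for stationary solutions of stochastic wave equations with state dependent friction}
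\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the invariant measures of a stochastic wave equation with state dependent friction and multiplicative noise, as the mass $\mu$ vanishes. No smallness is required of the noise or of the oscillation of the friction. For every dissipative Lipschitz reaction term, the rescaled invariant measures are relatively compact for the quadratic Wasserstein distance of the energy space, and we identify their limit points. If the slope of the reaction stays below the first Dirichlet eigenvalue, or if the noise has one nontrivial component of constant sign, then the limiting quasilinear equation has a unique invariant measure, and the first marginals converge to it at the rate $\sqrt\mu$ in the Wasserstein distance of $L^2$. This rate cannot be improved, even in negative Sobolev norms.
\end{abstract}

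\section{Introduction}

Let $\OO\subset\R^d$, $d\geq1$, be a bounded connected open set with smooth boundary. The subject of this paper is the equation
\begin{equation}\label{wave}
\left\{\begin{array}{l}
\displaystyle\mu\,\partial_t^2u_\mu=\Delta u_\mu-\gamma(u_\mu)\,\partial_tu_\mu+f(x,u_\mu)+\sum_{i\geq 1}\sigma_i(x,u_\mu)\,\partial_t\beta_i,\\[12pt]
u_\mu(0)=\fu,\qquad \partial_tu_\mu(0)=\fv,\qquad u_\mu(t)|_{\partial\OO}=0,
\end{array}\right.
\end{equation}
where $\mu\in(0,1)$ and the $\beta_i$ are independent Brownian motions. The friction $\gamma$ takes values in an interval $[\gamma_0,\gamma_1]\subset(0,\infty)$. The functions $f$ and $(\sigma_i)_i$ are Lipschitz in the second variable, with constants $L_f$ and $\sqrt{L_\sigma}$. We write $H=L^2(\OO)$ and $H^1=H^1_0(\OO)$, and $\alpha_1$ is the first Dirichlet eigenvalue of $-\Delta$.

Equation \eqref{wave} models a randomly forced elastic medium of density $\mu$, and the limit $\mu\to0$ is the Smoluchowski--Kramers approximation. On bounded time intervals it was justified by Cerrai and Freidlin \cite{CF1,CF2} for constant friction, and by Cerrai and Xi \cite{CXi} for state dependent friction. If $g(r)=\int_0^r\gamma(s)\,ds$, the limit solves
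\begin{equation}\label{limit}
\partial_tg(u)=\Delta u+f(x,u)+\sum_{i\geq1}\sigma_i(x,u)\,\partial_t\beta_i,\qquad u(t)|_{\partial\OO}=0.
\end{equation}
A noise-induced drift appears when \eqref{limit} is rewritten as an equation for $u$.

For constant friction and additive noise, the convergence of the invariant measures was studied by Cerrai and Glatt-Holtz \cite{CG} and by Nguyen \cite{Ng}, who also allow polynomial nonlinearities. The work closest to ours is that of Cerrai and Xie \cite{CXie}, on equation \eqref{wave} itself. Under the condition
\begin{equation}\label{small}
L_f+\frac{L_\sigma}{2\gamma_0}<\frac{\alpha_1\gamma_0}{\gamma_1},
\end{equation}
they prove that \eqref{limit} has a unique invariant measure $\nu$. They also prove that the first marginals $\Pi_1\nu_\mu$ of the invariant measures of \eqref{wave} converge to $\nu$, in the Wasserstein distance of $H^{-1}$ and weakly in $H$. No rate is stated in \cite{CXie}, although the proof gives the order $\mu^{1/4}$ in $H^{-1}$ for the images of the measures under $g$.

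Rates have been obtained recently in other settings. Br\'ehier and Lei \cite{BL} treat bounded time intervals, with constant friction and additive noise, and irregular coefficients are considered in \cite{Irr}. For invariant measures in finite dimension, with constant friction and uniformly elliptic noise, Liu, Liu and Xu \cite{LLX} prove the bound $\sqrt\mu\,|\log\mu|$, and $\sqrt\mu$ in dimension one. We know of no sharp rate for the invariant measures in infinite dimension.

\medskip

Here we remove condition \eqref{small}, strengthen the topology and find the optimal rate. Assume only that $rf(x,r)\leq\kappa r^2+c$ for some $\kappa<\alpha_1$. We first show that the stationary laws of $(u_\mu,\sqrt\mu\,\partial_tu_\mu)$ are relatively compact, as $\mu\to0$, for the quadratic Wasserstein distance of $H^1\times H$. In every limit point the position is stationary for \eqref{limit} and the velocity is conditionally Gaussian (Theorem \ref{T1}; see \cite{MR} for a finite-dimensional result of this kind). Next we prove that
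\begin{equation}\label{rate-intro}
\WW_{1,H}(\Pi_1\nu_\mu,\nu)\leq c\sqrt\mu
\end{equation}
in each of two situations (Theorem \ref{T2}). In the first one the slope of $f$ is bounded by a constant smaller than $\alpha_1$, and $L_\sigma$ and $\gamma_1/\gamma_0$ are arbitrary. In the second one $L_f$ is arbitrary as well, and some linear combination of the $\sigma_i$ is bounded below by a nontrivial function $a(x)\geq0$. A single Brownian motion acting in a small ball is enough. Finally, we show that $\sqrt\mu$ is the exact order for a smooth equation satisfying \eqref{small}, in $H$ and in every negative Sobolev space (Theorem \ref{T3}).

The role of \eqref{small} in \cite{CXie} is to make \eqref{limit} a mean square contraction in $H^{-1}$. We replace this by the first moment estimate
\begin{equation}\label{stab}
\int_0^\infty\E\norm{u^{\fu_1}(t)-u^{\fu_2}(t)}_H\,dt\leq c\,(1+\norm{\fu_1}_H+\norm{\fu_2}_H)\,\norm{\fu_1-\fu_2}_H
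\end{equation}
for solutions of \eqref{limit} driven by the same noise. It makes the solution of the Poisson equation locally Lipschitz, and no second derivative is needed to deduce \eqref{rate-intro}. We first prove \eqref{stab} with a weighted $L^1$ norm on the left, and then show that this implies the estimate in $H$, in every dimension.

Several ingredients come from earlier work. The variable $g(u_\mu)+\mu\partial_tu_\mu$ and its energy identity are those of \cite{CXi,CXie}, and the velocity equation with frozen position is used in \cite{CD}. Weighted $L^1$ contractions for Dirichlet problems are due to Dareiotis, Gess and Tsatsoulis \cite{DGT}; see \cite{Xie} for the $L^1$ theory of quasilinear equations with additive noise. Shifted $H^{-1}$ norms are familiar from porous media equations \cite{BRR}. The idea that order preservation makes one Brownian motion sufficient for mixing is due to Butkovsky and Scheutzow \cite{BS}, who treat semilinear equations on the torus. Mixing with localized noise is proved in \cite{LXZ} for the one-dimensional Allen--Cahn equation. For the rate we need Lipschitz dependence on the initial data, for a quasilinear equation with multiplicative noise. We obtain it by running the arguments of Hairer and Mattingly \cite{HM08,HM11} on the cone of increasing functions, with a positivity estimate based on a theorem of Krylov \cite{Kr}.

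We do not know whether \eqref{rate-intro} holds under the sole assumption that $\nu$ is unique; in that case we prove convergence without a rate. As in \cite{CXie}, the reaction is globally Lipschitz and the noise is of trace class.

\section{Notations and assumptions}

Let $A$ be the Dirichlet Laplacian in $H$, with orthonormal eigenfunctions $e_i$ and eigenvalues $-\alpha_i$, where $\alpha_1<\alpha_2\leq\cdots$ and $e_1>0$. For $\delta\in\R$, $H^\delta$ is the space with norm $\norm{h}^2_{H^\delta}=\sum_i\alpha_i^\delta\inner{h,e_i}^2$. Here $\inner{\cdot,\cdot}$ is the scalar product of $H$, or the duality between $H^{-1}$ and $H^1$. We set
\[\HH_1:=H^1\times H,\qquad \HH:=H\times H^{-1},\qquad \norm{h}_e:=\int_\OO|h|\,e_1\,dx\leq\norm h_H.\]
By Hopf's lemma $|e_i|\leq c_ie_1$, so that $|\inner{h,e_i}|\leq c_i\norm h_e$. Separating low and high modes, we get for every $\e>0$
\begin{equation}\label{ehrling}
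\norm h_{H^{-1}}\leq\e\norm h_H+c_\e\norm h_e,\qquad h\in H.
\end{equation}

For a separable Hilbert space $X$, $\WW_{p,X}$ is the Wasserstein distance of order $p$ associated with the norm of $X$. The Lebesgue measure of a set $E$ is $|E|$. The positive constants $c$ and $\lambda$ may change from line to line, and they depend neither on $\mu$ nor on the choice of an invariant measure.

\subsection{Assumptions}

The Brownian motions $\beta_i$ are defined on a complete stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\PP)$. For $h\in H$ we write $F(h)=f(\cdot,h(\cdot))$ and $\sigma_i(h)=\sigma_i(\cdot,h(\cdot))$, and
\[\sigma(h)\,dw:=\sum_i\sigma_i(h)\,d\beta_i,\qquad\norm{\sigma(h)}_{\mathcal L_2}^2:=\sum_i\norm{\sigma_i(h)}_H^2.\]

\begin{Hypothesis}\label{H1}
The functions $\sigma_i:\OO\times\R\to\R$ are measurable, and
\[\sup_{x\in\OO}\sum_i|\sigma_i(x,r)-\sigma_i(x,s)|^2\leq L_\sigma|r-s|^2,\qquad\sigma_\infty:=\sup_{h\in H}\norm{\sigma(h)}_{\mathcal L_2}<\infty.\]
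\end{Hypothesis}

\begin{Hypothesis}\label{H2}
We have $\gamma\in C^1_b(\R)$ and $0<\gamma_0\leq\gamma\leq\gamma_1$.
\end{Hypothesis}

In particular, $h\mapsto g(h)$ is an order preserving bi-Lipschitz bijection of $H$.

\begin{Hypothesis}\label{H3}
The function $f:\OO\times\R\to\R$ is measurable and $L_f$-Lipschitz in the second variable, and $f(\cdot,0)$ is bounded. There exist $\kappa\in(0,\alpha_1)$ and $c>0$ such that
\[rf(x,r)\leq\kappa r^2+c,\qquad x\in\OO,\quad r\in\R.\]
\end{Hypothesis}

These three hypotheses are in force throughout the paper. The next one is needed only for the uniqueness of $\nu$ and for the rate.

\begin{Hypothesis}\label{H4}
At least one of the following conditions holds.
\begin{enumerate}
\item[(a)] There is $\kappa'<\alpha_1$ such that $f(x,r)-f(x,s)\leq\kappa'(r-s)$ for all $x\in\OO$ and $r\geq s$.
\item[(b)] There are $\mathfrak h\in\ell^2$ and a nonnegative $a\in L^\infty(\OO)$, with $\int_\OO a\,dx>0$, such that
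\[\sum_i\mathfrak h_i\,\sigma_i(x,r)\geq a(x),\qquad x\in\OO,\quad r\in\R.\]
\end{enumerate}
\end{Hypothesis}

\begin{Remark}
\begin{enumerate}
\item Hypotheses \ref{H1} and \ref{H2} are those of \cite{CXie}. Condition \eqref{small} implies $L_f<\alpha_1$, hence both the dissipativity in Hypothesis \ref{H3} and condition (a). Condition (b) holds, for example, for additive noise $\sum_i\lambda_ie_i\beta_i$ with $\lambda_1\neq0$.
\item The threshold in Hypothesis \ref{H3} is sharp. If $f(x,r)=\alpha_1r$ and the noise is $e_1\beta_1$, then $\inner{g(u_\mu)+\mu\partial_tu_\mu,e_1}$ is a Brownian motion and there is no invariant measure.
\item The threshold in (a) is sharp. If $\sigma=0$ and $f(x,r)=\alpha_1\max(-1,\min(r,1))$, then Hypothesis \ref{H3} holds and all small multiples of $e_1$ are equilibria.
\end{enumerate}
\end{Remark}

\section{The main result}

\subsection{The two transition semigroups}

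With $v_\mu=\partial_tu_\mu$, equation \eqref{wave} reads
\begin{equation}\label{system}
du_\mu=v_\mu\,dt,\qquad\mu\,dv_\mu=\big(Au_\mu-\gamma(u_\mu)v_\mu+F(u_\mu)\big)dt+\sigma(u_\mu)\,dw.
\end{equation}
By \cite{CXi}, for every $\mathcal F_0$-measurable initial condition in $L^2(\Omega;\HH_1)$ and every $T>0$, it has a unique solution in $L^2(\Omega;C([0,T];\HH_1))$. We denote by $P^\mu_t$ the transition semigroup on $\HH_1$, and by $\II_\mu$ the set of its invariant probability measures. Notice that
\begin{equation}\label{conserv}
d\big(g(u_\mu)+\mu v_\mu\big)=\big(Au_\mu+F(u_\mu)\big)dt+\sigma(u_\mu)\,dw.
\end{equation}

The limiting equation is
\begin{equation}\label{lim}
d\,g(u)=\big(Au+F(u)\big)dt+\sigma(u)\,dw,\qquad u(0)=\fu.
\end{equation}
By \cite[Appendix A]{CXie}, for every $\mathcal F_0$-measurable $\fu\in L^2(\Omega;H)$ it has a unique solution
\[u^{\fu}\in L^2\big(\Omega;C([0,T];H)\cap L^2(0,T;H^1)\big).\]
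We denote by $P_t$ the transition semigroup on $H$, and by $\II$ the set of its invariant probability measures. Neither well-posedness result requires any smallness of $L_f$ or $L_\sigma$.

\subsection{Statement of the main results}

For $\fu\in H$, let $\mathcal N_\fu$ be the centered Gaussian measure on $H$ with covariance
\[\inner{C_\fu h,h}=\sum_i\int_0^\infty\inner{e^{-s\gamma(\fu)}\sigma_i(\fu),h}^2\,ds.\]
The operator $C_\fu$ is of trace class, and
\begin{equation}\label{trace}
\int_H\inner{\gamma(\fu)\fv,\fv}\,\mathcal N_\fu(d\fv)=\sum_i\int_0^\infty\!\!\int_\OO\gamma(\fu)e^{-2s\gamma(\fu)}\sigma_i(\fu)^2\,dx\,ds=\frac12\norm{\sigma(\fu)}^2_{\mathcal L_2}.
\end{equation}
If $\nu_\mu\in\II_\mu$, then $\Pi_1\nu_\mu$ is its first marginal and $\hat\nu_\mu$ is its image under $(\fu,\fv)\mapsto(\fu,\sqrt\mu\,\fv)$.

\begin{Theorem}\label{T1}
Assume Hypotheses \ref{H1} to \ref{H3}. Then $\II_\mu\neq\emptyset$ for every $\mu\in(0,1)$. If $\mu_n\to0$ and $\nu_{\mu_n}\in\II_{\mu_n}$, there exists $\nu\in\II$ such that, along a subsequence,
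\[\lim_{n\to\infty}\WW_{2,\HH_1}\big(\hat\nu_{\mu_n},\ \nu(d\fu)\,\mathcal N_\fu(d\fv)\big)=0.\]
In particular, if $\II=\{\nu\}$, then $\WW_{2,H^1}(\Pi_1\nu_\mu,\nu)\to0$ as $\mu\to0$, uniformly in $\nu_\mu\in\II_\mu$.
\end{Theorem}

\begin{Theorem}\label{T2}
Assume Hypotheses \ref{H1} to \ref{H4}. Then $\II$ consists of a single measure $\nu$, and there is $c>0$ such that for all $\mu\in(0,1)$ and $\nu_\mu\in\II_\mu$
\[\WW_{1,H^\delta}(\Pi_1\nu_\mu,\nu)\leq c\,\mu^{(1-\delta)/2},\qquad\delta\in[0,1].\]
In particular, $\WW_{1,H^\delta}(\Pi_1\nu_\mu,\nu)\leq c_\delta\sqrt\mu$ for every $\delta\leq0$.
\end{Theorem}

\begin{Theorem}\label{T3}
The rates in Theorem \ref{T2} are optimal on every domain $\OO$, even under condition \eqref{small}.
\begin{enumerate}
\item There are smooth coefficients satisfying Hypotheses \ref{H1} to \ref{H4} and \eqref{small}, with one Brownian motion, such that for every $\delta\leq0$
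\[\liminf_{\mu\to0}\ \inf_{\nu_\mu\in\II_\mu}\mu^{-1/2}\,\WW_{1,H^\delta}(\Pi_1\nu_\mu,\nu)>0.\]
\item Let $\gamma=1$ and $f=0$, and let $\varpi$ be a positive function with $\varpi(\mu)\to0$ as $\mu\to0$. There is an additive noise satisfying Hypothesis \ref{H1} such that for every $\delta\in[0,1]$
\[\limsup_{\mu\to0}\frac{\WW_{1,H^\delta}(\Pi_1\nu_\mu,\nu)}{\varpi(\mu)\,\mu^{(1-\delta)/2}}=\infty.\]
\end{enumerate}
\end{Theorem}

\section{Some uniform bounds}

We start with a standard Lyapunov argument, which we will apply to both equations.

\begin{Lemma}\label{lyap}
Let $X_t$ be a Markov process, and let $V$ and $D$ be Borel functions with $1\leq V\leq c_0D\leq\infty$. Assume that, for every starting point, $V(X_t)$ is a continuous semimartingale with
\[dV(X_t)\leq\big(c_0-c_0^{-1}D(X_t)\big)dt+dM_t,\qquad d\inner M_t\leq c_0V(X_t)\,dt,\]
where $M$ is a local martingale. Then, with $c$ and $\lambda$ depending only on $c_0$,
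\[\E V(X_t)\leq e^{-\lambda t}V(X_0)+c,\qquad\E V^2(X_t)\leq V^2(X_0)+c,\qquad\E\!\int_0^t\!(D+V^2)(X_s)\,ds\leq c\,(V^2(X_0)+t).\]
Moreover, $\int(D+V^2)\,d\pi\leq c$ for every invariant probability measure $\pi$.
\end{Lemma}

\begin{proof}
The drift of $V$ is at most $c-\lambda(V+D)$, and that of $V^2$ is at most $c-\lambda V^2$. The three bounds follow by localization and Fatou's lemma. By invariance, the third one gives
\[\int(D+V^2)\wedge n\,d\pi\leq\int\big[c\,(V^2/t+1)\big]\wedge n\,d\pi.\]
We let $t\to\infty$ and then $n\to\infty$.
\end{proof}

In what follows we denote $\Gamma(r):=\int_0^rs\gamma(s)\,ds$ and
\[\mathcal D(\fu):=\int_\OO\gamma(\fu)|\nabla\fu|^2dx,\qquad\mathcal R(\fu):=\inner{F(\fu),g(\fu)}+\frac12\norm{\sigma(\fu)}^2_{\mathcal L_2}.\]
The function $\mathcal R$ is continuous on $H$ and has quadratic growth.

\begin{Lemma}\label{wavebounds}
For every $\mu\in(0,1)$ we have $\II_\mu\neq\emptyset$, and every $\nu_\mu\in\II_\mu$ satisfies
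\begin{gather}
\int\big(\norm\fu_{H^1}^2+\mu\norm\fv_H^2+\norm\fu_H^4\big)\,d\nu_\mu\leq c,\label{moments}\\
\mu\int\inner{\gamma(\fu)\fv,\fv}\,d\nu_\mu=\frac12\int\norm{\sigma(\fu)}^2_{\mathcal L_2}\,d\nu_\mu,\qquad\Big|\int\big(\mathcal D(\fu)-\mathcal R(\fu)\big)\,d\nu_\mu\Big|\leq c\sqrt\mu.\label{identities}
\end{gather}
\end{Lemma}

\begin{proof}
We drop the index $\mu$ from the solution. Let $\mathfrak f(x,r)=\int_0^rf(x,s)\,ds$ and
\[E=\frac12\norm u_{H^1}^2+\frac\mu2\norm v_H^2-\int_\OO\mathfrak f(x,u)\,dx,\qquad\Psi=\frac12\norm{g(u)+\mu v}_H^2+\frac\mu2\norm u_{H^1}^2.\]
We apply It\^o's formula to the projections on the first $n$ modes, where the terms containing $\inner{Au,v}$ cancel, and we let $n\to\infty$. Using \eqref{system} and \eqref{conserv} we obtain
\begin{align}
dE&=\Big(\frac1{2\mu}\norm{\sigma(u)}^2_{\mathcal L_2}-\inner{\gamma(u)v,v}\Big)dt+\inner{v,\sigma(u)dw},\label{dE}\\
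d\Psi&=\big(\mathcal R(u)-\mathcal D(u)+\mu\inner{F(u),v}\big)dt+\inner{g(u)+\mu v,\sigma(u)dw}.\label{dPsi}
\end{align}
Now let
\[V=\int_\OO\Gamma(u)\,dx+\mu\inner{u,v}+\frac{2\mu}{\gamma_0}E+c_1,\qquad D=1+\norm u^2_{H^1}+\mu\norm v_H^2.\]
We have $\mathfrak f(x,r)\leq\kappa r^2/2+c|r|$, $\Gamma(r)\geq\gamma_0r^2/2$ and $\mu|\inner{u,v}|\leq\frac{\gamma_0}3\norm u_H^2+\frac{3\mu^2}{4\gamma_0}\norm v_H^2$. Hence, for a large constant $c_1$,
\[1+\lambda\big(\norm u_H^2+\mu^2\norm v_H^2\big)\leq V\leq cD.\]
The martingale part of $dV$ is $\inner{u+2\mu v/\gamma_0,\sigma(u)dw}$, and the drift is
\[\mu\norm v_H^2-\norm u_{H^1}^2+\inner{F(u),u}-\frac{2\mu}{\gamma_0}\inner{\gamma(u)v,v}+\frac1{\gamma_0}\norm{\sigma(u)}^2_{\mathcal L_2}\leq c-\mu\norm v_H^2-\Big(1-\frac\kappa{\alpha_1}\Big)\norm u_{H^1}^2.\]
Thus Lemma \ref{lyap} applies, with $c_0$ independent of $\mu$, and gives \eqref{moments}. Taking expectations in \eqref{dE} and \eqref{dPsi} along a stationary solution, we get \eqref{identities}.

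For existence we argue as in \cite[Section 3]{CXie}. Given two solutions, let $y=u_1-u_2$ and $\theta=g(u_1)-g(u_2)+\mu(v_1-v_2)$. In the differential of $\mu\norm y_H^2+\norm\theta_{H^{-1}}^2$ the terms $\pm2\inner{y,\theta}$ cancel, and the remaining drift is at most $c(\norm y_H^2+\norm\theta^2_{H^{-1}})$. So the solution is a mean square Lipschitz function of its initial condition for the norm of $\HH$, and $P^\mu_t$ extends to a Feller semigroup on $\HH$. By Lemma \ref{lyap}, the time averages of the laws of the solution starting from $0$ have bounded second moments in $\HH_1$, and hence they are tight in $\HH$. Any weak limit point is invariant, and it is carried by $\HH_1$ by lower semicontinuity.
\end{proof}

By a \emph{stationary solution} we mean a solution of \eqref{system} whose initial condition $(\xi,\eta)$ has law $\nu_\mu\in\II_\mu$. The next lemma says that the position can be frozen during times of order $\mu$.

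\begin{Lemma}\label{frozen}
Let $(u_\mu,v_\mu)$ be a stationary solution, $h\in H^1\cap L^\infty(\OO)$ and $T>0$. For $s\in[0,T]$ we have $\E\norm{u_\mu(\mu s)-\xi}_H^2\leq c_T\,\mu$ and
\[\mu\inner{v_\mu(\mu s),h}=\mu\inner{\eta,e^{-s\gamma(\xi)}h}+\sum_i\int_0^{\mu s}\inner{\sigma_i(\xi),e^{-(s-t/\mu)\gamma(\xi)}h}\,d\beta_i(t)+R(s),\]
where $\E|R(s)|\leq c_{T,h}\,\mu$.
\end{Lemma}

\begin{proof}
The first bound follows from $\E\norm{v_\mu(t)}_H^2\leq c/\mu$. For $t\in[0,\mu s]$ let $\phi(t)=e^{-(s-t/\mu)\gamma(\xi)}h$. This function is $\mathcal F_0$-measurable, and it satisfies $\mu\phi'=\gamma(\xi)\phi$, $|\phi|\leq|h|$ and $\norm\phi_{H^1}\leq c_{T,h}(1+\norm\xi_{H^1})$. Differentiating $\mu\inner{v_\mu,\phi}$, we obtain the formula with
\[R(s)=\int_0^{\mu s}\!\inner{Au_\mu+F(u_\mu),\phi}\,dt+\int_0^{\mu s}\!\inner{(\gamma(\xi)-\gamma(u_\mu))v_\mu,\phi}\,dt+\int_0^{\mu s}\!\inner{\phi,(\sigma(u_\mu)-\sigma(\xi))dw}.\]
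By \eqref{moments} and the first bound, the three terms have $L^1(\Omega)$ norms of order $\mu$, $\mu\cdot\mu^{1/2}\cdot\mu^{-1/2}$ and $(\mu\cdot\mu)^{1/2}$, respectively.
\end{proof}

\section{The limiting equation}

We will use the following standard form of It\^o's formula, which is obtained by projecting on the first $n$ modes and letting $n\to\infty$ (compare \cite[Appendix A]{DHV}). Let $\theta$ have paths in $C([0,T];H)\cap L^2(0,T;H^1)$, with $d\theta=\mathfrak b\,dt+\sum_i\mathfrak a_i\,d\beta_i$, where $\mathfrak b\in L^2(0,T;H^{-1})$ and $\sum_i\norm{\mathfrak a_i}_H^2\in L^1(0,T)$. If $\phi\in C^1(\bar\OO)$ and $j\in C^2(\R)$, with $j'(0)=0$ and $j''$ bounded, then
\begin{equation}\label{ito}
d\int_\OO j(\theta)\phi\,dx=\Big(\inner{\mathfrak b,j'(\theta)\phi}+\frac12\sum_i\int_\OO j''(\theta)\,\mathfrak a_i^2\,\phi\,dx\Big)dt+\sum_i\inner{\mathfrak a_i,j'(\theta)\phi}\,d\beta_i.
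\end{equation}

\begin{Lemma}\label{limbounds}
The function $W(\fu):=(1+\int_\OO\Gamma(\fu)\,dx)^{1/2}$ is comparable to $1+\norm\fu_H$, and
\begin{equation}\label{PW}
P_tW\leq e^{-\lambda t}W+c,\qquad P_tW^4\leq cW^4,\qquad t\geq0.
\end{equation}
Every $\nu\in\II$ satisfies $\int\norm\fu_{H^1}^2\,d\nu\leq c$ and $\int\mathcal D\,d\nu=\int\mathcal R\,d\nu$.
\end{Lemma}

\begin{proof}
We apply \eqref{ito} to $\theta=g(u)$, with $\phi=1$ and $j=\Gamma\circ g^{-1}$, so that $j'=g^{-1}$. This gives
\[dW^2(u)\leq\Big(-\norm u_{H^1}^2+\inner{F(u),u}+\frac{\sigma_\infty^2}{2\gamma_0}\Big)dt+\inner{u,\sigma(u)dw}.\]
The bounds follow from Lemma \ref{lyap}, with $V=W^2$ and $D=1+\norm u^2_{H^1}$. The identity is \eqref{ito} with $j(r)=r^2/2$, along a solution with initial law $\nu$.
\end{proof}

\subsection{The equation for differences}

A triple $(\fg,\fc,\fs)$ of progressively measurable random fields on $[0,T]\times\OO$, with $\fs=(\fs_i)_i$, will be called \emph{admissible} if
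\[\gamma_0\leq\fg\leq\gamma_1,\qquad|\fc|\leq L_f,\qquad\sum_i\fs_i^2\leq L_\sigma,\qquad\nabla\fg\in L^2(\Omega\times(0,T)\times\OO).\]
If $u_1,u_2\in L^2(\Omega;L^2(0,T;H^1))$ are adapted and $y=u_1-u_2$, then
\[g(u_1)-g(u_2)=\fg y,\qquad F(u_1)-F(u_2)=\fc y,\qquad\sigma_i(u_1)-\sigma_i(u_2)=\fs_iy\]
for an admissible triple. Indeed, we can take $\fg=\int_0^1\gamma(u_2+sy)\,ds$, and let $\fc$ and $\fs_i$ be the difference quotients, set equal to $0$ where $y=0$. This leads us to the linear equation
\begin{equation}\label{linear}
d\theta=(Ay+\fc y+p)\,dt+\sum_i\fs_iy\,d\beta_i,\qquad\theta=\fg y+r,
\end{equation}
with an admissible triple and $p,r\in L^2(\Omega\times(0,T);H)$. Solutions are adapted, with $\theta\in L^2(\Omega;C([0,T];H))$ and $y\in L^2(\Omega;L^2(0,T;H^1))$. When $r=0$, we also require $\theta\in L^2(\Omega;L^2(0,T;H^1))$. The constants below do not depend on the triple.

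\begin{Lemma}\label{basic}
If $p=0$, then
\begin{equation}\label{basic1}
\sup_{t\leq T}\E\norm{\theta(t)}^2_{H^{-1}}+\E\int_0^T\norm y_H^2\,dt\leq c_T\Big(\E\norm{\theta(0)}^2_{H^{-1}}+\E\int_0^T\norm r_H^2\,dt\Big).
\end{equation}
If $p=r=0$, then, with $c$ independent of $T$,
\begin{equation}\label{upgrade}
\E\int_0^T\norm\theta_H\,dt\leq c\,\E\norm{\theta(0)}_{H^{-1}}+c\,\E\int_0^T\norm\theta_e\,dt.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Lambda=1+2L_\sigma/\gamma_0$, $G=(\Lambda-A)^{-1}$ and $|h|_*^2=\inner{h,Gh}$. This norm is equivalent to that of $H^{-1}$, and $\norm{Gh}_H\leq|h|_*\leq\Lambda^{-1/2}\norm h_H$. Since $AG=\Lambda G-I$, It\^o's formula gives
\[d|\theta|_*^2=\Big(-2\inner{y,\theta}+2\inner{(\Lambda+\fc)y,G\theta}+\sum_i|\fs_iy|_*^2\Big)dt+dM\]
for a martingale $M$. We have $\inner{y,\theta}\geq\gamma_0\norm y_H^2-\norm y_H\norm r_H$. Our choice of $\Lambda$ gives $\sum_i|\fs_iy|^2_*\leq\frac{\gamma_0}2\norm y_H^2$. By Young's inequality,
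\begin{equation}\label{star}
d|\theta|_*^2\leq\big(-\gamma_0\norm y_H^2+c|\theta|_*^2+c\norm r_H^2\big)dt+dM,
\end{equation}
and \eqref{basic1} follows from Gronwall's lemma.

If $r=0$, then $\norm y_H^2\geq\gamma_1^{-2}|\theta|_*\norm\theta_H$. In the term $c|\theta|_*^2$ we estimate one factor by \eqref{ehrling}, with $\e$ small. Then the drift in \eqref{star} is at most $2|\theta|_*(-\lambda\norm\theta_H+c\norm\theta_e)$. By It\^o's formula for the concave function $\sqrt{\e+\cdot}$,
\[\lambda\,\E\int_0^T\frac{|\theta|_*}{\sqrt{\e+|\theta|_*^2}}\,\norm\theta_H\,dt\leq\E\sqrt{\e+|\theta(0)|_*^2}+c\,\E\int_0^T\norm\theta_e\,dt.\]
Letting $\e\to0$, we obtain \eqref{upgrade}.
\end{proof}

For $\e>0$ we fix $j_\e\in C^2(\R)$ vanishing on $(-\infty,0]$, such that $j_\e''$ is supported in $[0,\e]$, $0\leq j_\e''\leq2/\e$ and $\int j_\e''=1$. Thus $j_\e(s)\to s^+$ as $\e\to0$.

\begin{Lemma}\label{kato}
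If $r=0$ and $p\leq0$, then
\begin{equation}\label{kato1}
\E\norm{\theta^+(t)}_e\leq\E\norm{\theta^+(0)}_e+\E\int_0^t\!\!\int_\OO(\fc-\alpha_1)\,y^+e_1\,dx\,ds.
\end{equation}
In particular, $\theta(0)\leq0$ implies $\theta(t)\leq0$ for all $t$.
\end{Lemma}

\begin{proof}
Since $\nabla\theta=\fg\nabla y+y\nabla\fg$, we have $-\nabla y\cdot\nabla\theta\leq y^2|\nabla\fg|^2/(4\gamma_0)$. Moreover, $j_\e''(\theta)y^2\leq c\,\e$. Therefore
\begin{equation}\label{kato2}
\inner{Ay,j_\e'(\theta)e_1}\leq c\,\e\norm{\nabla\fg}_H^2-\int_\OO j_\e'(\theta)\nabla y\cdot\nabla e_1\,dx.
\end{equation}
The last integral is bounded by $c\norm y_{H^1}$, and as $\e\to0$ it converges to $\int_\OO\nabla y^+\cdot\nabla e_1\,dx=\alpha_1\norm{y^+}_e$. We now use \eqref{ito} with $j=j_\e$ and $\phi=e_1$. The It\^o correction is at most $c\,\e$ and the contribution of $p$ is nonpositive. Taking expectations and letting $\e\to0$, we get \eqref{kato1}. The last statement follows from Gronwall's lemma.
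\end{proof}

We define on $H$ the distance
\[\varrho(\fu_1,\fu_2):=\norm{g(\fu_1)-g(\fu_2)}_{H^{-1}}\leq c\norm{\fu_1-\fu_2}_H.\]
The process $\theta=g(u^{\fu_1})-g(u^{\fu_2})$ solves \eqref{linear} with $p=r=0$. Hence $\fu_1\leq\fu_2$ implies $u^{\fu_1}(t)\leq u^{\fu_2}(t)$, and
\begin{equation}\label{lip}
\sup_{t\leq T}\E\,\varrho^2(u^{\fu_1}(t),u^{\fu_2}(t))+\E\int_0^T\norm{u^{\fu_1}-u^{\fu_2}}_H^2\,dt\leq c_T\,\varrho^2(\fu_1,\fu_2).
\end{equation}

\section{Ergodic behavior of the limiting equation}

\begin{Proposition}\label{stability}
Under Hypotheses \ref{H1} to \ref{H4}, estimate \eqref{stab} holds for all $\fu_1,\fu_2\in H$.
\end{Proposition}

Throughout this section we write $\mathbf W=W(\fu_1)+W(\fu_2)$, $u_k=u^{\fu_k}$ and $\theta=g(u_1)-g(u_2)$. By \eqref{upgrade}, it is enough to prove that
\begin{equation}\label{goal}
\int_0^\infty\E\norm{\theta(t)}_e\,dt\leq c\,\mathbf W\,\norm{\fu_1-\fu_2}_H.
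\end{equation}

\subsection{Proof of \eqref{goal} under condition (a)}

In this case $\fc\leq\kappa'$ wherever $y\neq0$. We apply \eqref{kato1} to $\theta$ and to $-\theta$, and we add the two inequalities. This gives
\[\frac{\alpha_1-\kappa'}{\gamma_1}\int_0^\infty\E\norm{\theta(t)}_e\,dt\leq\norm{\theta(0)}_e,\]
and \eqref{goal} follows.

\subsection{Proof of \eqref{goal} under condition (b)}

We will push one of the two solutions upward by means of the noise. The following lemma, which is proved in Appendix \ref{app}, shows that the push is felt on most of the domain.

\begin{Lemma}\label{positivity}
For every $\e>0$ there is $\eta>0$, independent of the admissible triple and of $p$, with the following property. If $q$ solves \eqref{linear} on $[0,3]$ with $q(0)=0$, $r=0$ and $p\geq a$, then $q\geq0$ and
\[\E\int_2^3\big|\{x\in\OO:q(t,x)<\eta\}\big|\,dt\leq\e.\]
\end{Lemma}

Let $S=\int_2^3P_t\,dt$. We denote by $\bar\E$ and $\bar\PP$ the expectation and the probability on $\Omega\times[2,3]$. By \eqref{PW}, there are $\lambda_0\in(0,1)$ and $K>0$ such that $SW\leq\lambda_0W+K$. For a parameter $b\in(0,1]$ we introduce the seminorms
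\[[\psi]_0=\sup_{\fu_1,\fu_2}\frac{|\psi(\fu_1)-\psi(\fu_2)|}{1+b\mathbf W},\qquad[\psi]_1=\sup_{\fu_1\neq\fu_2}\frac{|\psi(\fu_1)-\psi(\fu_2)|}{\mathbf W\,\varrho(\fu_1,\fu_2)}.\]
Let $\mathcal C$ be the cone of the nondecreasing functions $\psi:H\to\R$ for which both are finite.

Fix $\fu_1\neq\fu_2$ and $N>0$, and write $\varrho=\varrho(\fu_1,\fu_2)$ and $k=N\varrho$. Let
\[Z=\exp\Big(-k\sum_i\mathfrak h_i\beta_i(3)-\frac32k^2|\mathfrak h|_{\ell^2}^2\Big).\]
Under $\mathbb Q=Z\PP$, the processes $\beta_i(t)+k\mathfrak h_it$ are independent Brownian motions on $[0,3]$. Let $\tilde u$ be the solution of \eqref{lim} driven by them, with $\tilde u(0)=\fu_2$. Then
\begin{equation}\label{girsanov}
\bar\E\,[Z\psi(\tilde u)]=S\psi(\fu_2).
\end{equation}
Under $\PP$, the process $\tilde u$ solves \eqref{lim} with the additional drift $kp$, where $p=\sum_i\mathfrak h_i\sigma_i(\tilde u)\geq a$. Since $\norm p_H\leq|\mathfrak h|_{\ell^2}\sigma_\infty$, the usual estimate of $\norm{g(\tilde u)}_H^2$ shows that $\tilde u\in L^2(\Omega;C([0,3];H)\cap L^2(0,3;H^1))$ under $\PP$ too.

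\begin{Lemma}\label{push}
For every $\e>0$ there is $N=N_\e$, independent of $b$, $\fu_1$ and $\fu_2$, such that for all $\psi\in\mathcal C$
\[\bar\E\,\big(\psi(u_1)-\psi(\tilde u)\big)^+\leq\e\,[\psi]_1\,\mathbf W\varrho.\]
\end{Lemma}

\begin{proof}
Lemma \ref{positivity} applies to $q=(g(\tilde u)-g(u_2))/k$. In particular $\tilde u\geq u_2$, so that $u_1\wedge u_2\leq u_1\wedge\tilde u\leq u_1$. If $E_t=\{x:\theta(t,x)>kq(t,x)\}$, then
\[0\leq g(u_1)-g(u_1\wedge\tilde u)=(\theta-kq)^+\leq|\theta|\,\mathbf 1_{E_t}.\]
Fix $m\in(2,4]$ such that $H^1\subset L^m(\OO)$, and let $\varsigma=1/2-1/m$. By duality and H\"older's inequality, $\varrho(u_1,u_1\wedge\tilde u)\leq c\norm\theta_H|E_t|^\varsigma$. Since $\psi$ is nondecreasing,
\[\psi(u_1)-\psi(\tilde u)\leq\psi(u_1)-\psi(u_1\wedge\tilde u)\leq c\,[\psi]_1\big(W(u_1)+W(u_2)\big)\norm\theta_H\,|E_t|^\varsigma.\]
By \eqref{lip} we have $\bar\E\norm\theta_H^2\leq c\varrho^2$. H\"older's inequality with exponents $4,2,4$, together with \eqref{PW} and $4\varsigma\leq1$, gives
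\[\bar\E\,\big(\psi(u_1)-\psi(\tilde u)\big)^+\leq c\,[\psi]_1\,\mathbf W\varrho\,\big(\bar\E|E_t|\big)^\varsigma.\]
Finally, for every $\eta>0$,
\[\bar\E|E_t|\leq\bar\E|\{q<\eta\}|+\bar\E|\{\theta>k\eta\}|\leq\bar\E|\{q<\eta\}|+\frac c{N^2\eta^2}.\]
We choose first $\eta$ small, by Lemma \ref{positivity}, and then $N$ large.
\end{proof}

\begin{Lemma}\label{contraction}
There exist $b\in(0,1]$, $C>0$ and $\vartheta<1$ such that, if $[\psi]:=\max([\psi]_0,[\psi]_1/(4C))$, then $S\mathcal C\subset\mathcal C$ and $[S\psi]\leq\vartheta[\psi]$ for all $\psi\in\mathcal C$.
\end{Lemma}

\begin{proof}
The operator $S$ preserves monotonicity, by the comparison principle. Let $\psi\in\mathcal C$. The intervals with center $\psi(\fu)$ and radius $[\psi]_0(\frac12+bW(\fu))$ intersect pairwise, and so they have a common point. After subtracting a constant, we can thus assume that $|\psi|\leq[\psi]_0(\frac12+bW)$. Let $\Xi=(\psi(u_1)-\psi(\tilde u))^+$. For every random variable $Y$ on $\Omega\times[2,3]$ with $0\leq Y\leq Z\wedge1$, we have
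\[\psi(u_1)-Z\psi(\tilde u)\leq Y\,\Xi+(1-Y)\psi(u_1)-(Z-Y)\psi(\tilde u).\]
Hence, by \eqref{girsanov},
\begin{equation}\label{coupling}
S\psi(\fu_1)-S\psi(\fu_2)\leq\bar\E[Y\Xi]+[\psi]_0\Big(1-\bar\E Y+b\,\bar\E\big[(1-Y)W(u_1)+(Z-Y)W(\tilde u)\big]\Big).
\end{equation}
The roles of $\fu_1$ and $\fu_2$ can be exchanged, so upper bounds will suffice.

\emph{Step 1. The seminorm $[S\psi]_1$.} We take $N=N_{1/4}$ and $Y=Z\wedge1$. Since $(1-Z)^+\leq1\wedge|\log Z|$, the norm of $1-Y$ in $L^2(\PP)$ is at most $ck$. The law of $1/Z$ under $\mathbb Q$ is that of $Z$ under $\PP$, so the same bound holds for the norm of $(Z-Y)/Z=(1-1/Z)^+$ in $L^2(\mathbb Q)$. By the Cauchy--Schwarz inequality and \eqref{PW}, the large bracket in \eqref{coupling} is at most $ck\mathbf W$. Together with Lemma \ref{push}, this yields
\begin{equation}\label{LY}
[S\psi]_1\leq\frac14[\psi]_1+C[\psi]_0,
\end{equation}
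with $C$ independent of $b$. This fixes $C$. From now on we assume $[\psi]\leq1$, so that \eqref{LY} gives $[S\psi]_1/(4C)\leq1/2$. Moreover, \eqref{coupling} implies
\begin{equation}\label{coupling2}
S\psi(\fu_1)-S\psi(\fu_2)\leq\bar\E[Y\Xi]+1-\bar\E Y+b\,(\lambda_0\mathbf W+2K).
\end{equation}

\emph{Step 2. The case $\mathbf W\geq R:=4K/(1-\lambda_0)$.} With $Y=0$, the right-hand side of \eqref{coupling2} is at most
\[1+b\,\frac{1+\lambda_0}2\,\mathbf W\leq\vartheta_1(1+b\mathbf W),\qquad\vartheta_1:=\frac{1+b(1+\lambda_0)R/2}{1+bR}<1.\]

\emph{Step 3. The case $\mathbf W\leq R$.} Now $\varrho$ is bounded and $[\psi]_1\leq4C$. By Lemma \ref{push}, we can choose a new value of $N$, independent of $b$, such that $\bar\E\,\Xi\leq1/8$. Then $\bar\PP(\Xi>1/2)\leq1/4$. Since $k$ is bounded, there is $\zeta\in(0,1)$, independent of $b$, $\fu_1$ and $\fu_2$, such that $\PP(Z<\zeta)\leq1/4$. We take
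\[Y=\zeta\,\mathbf 1_{\{\Xi\leq1/2,\ Z\geq\zeta\}},\qquad b=\min\big(1,\zeta/(16K)\big).\]
Then $\bar\E Y\geq\zeta/2$ and $Y\Xi\leq Y/2$. The right-hand side of \eqref{coupling2} is therefore at most
\[1-\frac\zeta4+\frac\zeta8+b\lambda_0\mathbf W\leq\vartheta_2(1+b\mathbf W),\qquad\vartheta_2:=\max(1-\zeta/8,\lambda_0).\]
The lemma follows with $\vartheta=\max(1/2,\vartheta_1,\vartheta_2)$.
\end{proof}

We can now prove \eqref{goal}. By the comparison principle, replacing $(\fu_1,\fu_2)$ by $(\fu_1\vee\fu_2,\fu_1\wedge\fu_2)$ can only increase $|\theta|$. It leaves $\norm{\fu_1-\fu_2}_H$ unchanged and multiplies $\mathbf W$ by at most a constant. So we can assume $\fu_1\geq\fu_2$. The function $\psi(\fu)=\inner{g(\fu),e_1}$ belongs to $\mathcal C$, and
\[\E\norm{\theta(t)}_e=P_t\psi(\fu_1)-P_t\psi(\fu_2).\]
We have $S^n=\int_0^\infty p_n(t)P_t\,dt$, where $p_n$ is the $n$-fold convolution of $\mathbf 1_{[2,3]}$. If $\mathfrak m=\sum_{n\geq1}p_n$, Lemma \ref{contraction} gives
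\[\int_0^\infty\mathfrak m(t)\,\E\norm{\theta(t)}_e\,dt\leq\sum_{n\geq1}[S^n\psi]_1\,\mathbf W\varrho\leq c\,\mathbf W\varrho.\]
Since $p_n>0$ on $(2n,3n)$, the function $\mathfrak m$ is positive and continuous on $(6,\infty)$. It satisfies $\mathfrak m(t)=\int_2^3\mathfrak m(t-s)\,ds$ for $t>3$, and hence $\mathfrak m\geq\min_{[7,10]}\mathfrak m>0$ on $[7,\infty)$. The integral over $[0,7]$ in \eqref{goal} is controlled by \eqref{lip}. This proves \eqref{goal}, and with it Proposition \ref{stability}.

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

Let $(u_\mu,v_\mu)$ be a stationary solution, and let $u$ be the solution of \eqref{lim} with $u(0)=u_\mu(0)$. By \eqref{conserv}, $\theta=g(u_\mu)+\mu v_\mu-g(u)$ solves \eqref{linear} with
\[y=u_\mu-u,\qquad p=0,\qquad r=\mu v_\mu,\qquad\theta(0)=\mu v_\mu(0).\]
Since $\E\norm{\mu v_\mu(t)}_H^2\leq c\mu$, estimate \eqref{basic1} gives
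\begin{equation}\label{finite}
\sup_{t\leq T}\E\,\varrho^2(u_\mu(t),u(t))+\E\int_0^T\norm{u_\mu(t)-u(t)}_H^2\,dt\leq c_T\,\mu.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

By Lemma \ref{wavebounds}, $\II_\mu\neq\emptyset$ and the measures $\hat\nu_{\mu_n}$ are tight in $\HH$. Along a subsequence they converge weakly in $\HH$ to some $\hat\nu$, whose first marginal we call $\nu$.

\emph{Step 1. The measure $\nu$ is invariant.} Let $\varphi$ be bounded and Lipschitz for $\varrho$. By \eqref{lip}, $P_t\varphi$ is continuous on $H$. By \eqref{finite},
\[\Big|\int(\varphi-P_t\varphi)\,d\Pi_1\nu_\mu\Big|=\big|\E\varphi(u_\mu(t))-\E\varphi(u(t))\big|\leq c_{t,\varphi}\sqrt\mu.\]
Thus $\int\varphi\,d\nu=\int P_t\varphi\,d\nu$. Such functions determine measures on $H$, because they include the bounded Lipschitz functions of finitely many coordinates of $g(\fu)$. Hence $\nu\in\II$.

\emph{Step 2. The law of the velocity.} Let $h$ be a finite linear combination of the $e_i$, let $\varphi$ be bounded and Lipschitz on $H$, and define
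\[Q_s(\fu)=\sum_i\int_0^s\inner{\sigma_i(\fu),e^{-\tau\gamma(\fu)}h}^2\,d\tau.\]
This function is continuous on $H$. Conditionally on $\mathcal F_0$, the stochastic integral in Lemma \ref{frozen} is a centered Gaussian variable with variance $\mu Q_s(\xi)$. Moreover, $\sqrt\mu\,\E|\inner{\eta,e^{-s\gamma(\xi)}h}|\leq c_he^{-\gamma_0s}$. Using stationarity at time $\mu s$, we obtain
\[\Big|\int\varphi(\fu)\,e^{\mathrm i\inner{\fv,h}}\,d\hat\nu_\mu-\int\varphi(\fu)\,e^{-Q_s(\fu)/2}\,d\hat\nu_\mu\Big|\leq c_{\varphi,h}\,e^{-\gamma_0s}+c_{\varphi,h,s}\sqrt\mu.\]
We let $\mu=\mu_n\to0$ and then $s\to\infty$, and we conclude that $\hat\nu=\nu(d\fu)\,\mathcal N_\fu(d\fv)$.

\emph{Step 3. Convergence in the energy space.} By Skorokhod's theorem, there are random variables $(\xi_n,\eta_n)$ and $(\xi,\eta)$, with laws $\hat\nu_{\mu_n}$ and $\hat\nu$, such that $(\xi_n,\eta_n)\to(\xi,\eta)$ in $\HH$ almost surely. By \eqref{moments}, $\xi_n\to\xi$ in $L^2(\Omega;H)$, and $X_n:=(\nabla\xi_n,\eta_n)$ converges to $X:=(\nabla\xi,\eta)$ weakly in $L^2(\Omega\times\OO)$. By \eqref{identities}, Lemma \ref{limbounds} and \eqref{trace},
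\[\lim_{n\to\infty}\E\int_\OO\gamma(\xi_n)|X_n|^2dx=\E\Big(\mathcal R(\xi)+\frac12\norm{\sigma(\xi)}^2_{\mathcal L_2}\Big)=\E\int_\OO\gamma(\xi)|X|^2dx.\]
Moreover, $\gamma(\xi_n)X\to\gamma(\xi)X$ strongly in $L^2(\Omega\times\OO)$. Therefore
\[\gamma_0\,\E\int_\OO|X_n-X|^2dx\leq\E\int_\OO\gamma(\xi_n)\big(|X_n|^2-2X\cdot X_n+|X|^2\big)dx\longrightarrow0.\]
This is the convergence for $\WW_{2,\HH_1}$. The last assertion of the theorem follows by arguing along subsequences. \qed

\subsection{Proof of Theorem \ref{T2}}

By Theorem \ref{T1}, there exists $\nu\in\II$. Let $\varphi$ be $1$-Lipschitz on $H$, with $\int\varphi\,d\nu=0$. Integrating \eqref{stab} with respect to $\nu(d\fu_2)$, we get
\[\int_0^\infty|P_s\varphi(\fu)|\,ds\leq c\,(1+\norm\fu_H^2).\]
If $\nu'\in\II$, integration with respect to $\nu'$ gives $\int_0^\infty|\int\varphi\,d\nu'|\,ds<\infty$. Hence $\int\varphi\,d\nu'=0$ for all such $\varphi$, and $\nu'=\nu$.

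Now let $\chi=\int_0^\infty P_s\varphi\,ds$. We have $\chi-P_t\chi=\int_0^tP_s\varphi\,ds$ and, by \eqref{stab},
\[|\chi(\fu_1)-\chi(\fu_2)|\leq c\,(1+\norm{\fu_1}_H+\norm{\fu_2}_H)\norm{\fu_1-\fu_2}_H.\]
Since $u_\mu(t)$ has the same law as $u(0)$,
\[\E\chi(u_\mu(t))-\E\chi(u(t))=\E\,(\chi-P_t\chi)(u(0))=\int_0^t\E\varphi(u(s))\,ds.\]
Therefore
\[t\int\varphi\,d\Pi_1\nu_\mu=\E\big[\chi(u_\mu(t))-\chi(u(t))\big]+\int_0^t\E\big[\varphi(u_\mu(s))-\varphi(u(s))\big]ds.\]
We integrate over $t\in[0,1]$. By \eqref{moments} and \eqref{finite},
\[\Big|\int\varphi\,d\Pi_1\nu_\mu\Big|\leq c\,\E\int_0^1\big(1+\norm{u_\mu}_H+\norm{u_\mu-u}_H\big)\norm{u_\mu-u}_H\,dt\leq c\sqrt\mu.\]
By the Kantorovich--Rubinstein duality, this is the case $\delta=0$. If $(\xi,\xi')$ is an optimal coupling for $\WW_{1,H}$ and $\delta\in[0,1]$, then by interpolation
\[\E\norm{\xi-\xi'}_{H^\delta}\leq\big(\E\norm{\xi-\xi'}_H\big)^{1-\delta}\big(\E\norm\xi_{H^1}+\E\norm{\xi'}_{H^1}\big)^\delta\leq c\,\mu^{(1-\delta)/2}.\]
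The theorem is proved. \qed

\subsection{Proof of Theorem \ref{T3}}

\emph{Part 1.} Fix a nonzero $\gamma_*\in C^\infty_0(\R)$, and let $\sigma_i=0$ for $i\geq2$ and
\[\gamma=1+\e\gamma_*,\qquad\sigma_1(x,r)=\gamma(r)e_1(x),\qquad f(x,r)=\alpha_1r\,(1-\gamma(r))+\frac12\gamma'(r)e_1(x)^2.\]
Here $L_f=O(\e)$ and $L_\sigma=O(\e^2)$. For small $\e>0$, all the hypotheses and \eqref{small} are satisfied. If $dY=-\alpha_1Y\,dt+d\beta_1$ and $u=Ye_1$, then
\[d\,g(u)=\Big(-\alpha_1u\,\gamma(u)+\frac12\gamma'(u)e_1^2\Big)dt+\gamma(u)e_1\,d\beta_1=(Au+F(u))\,dt+\sigma_1(u)\,d\beta_1.\]
Hence $\nu$ is a nondegenerate Gaussian measure on the line $\R e_1$. For $j\geq2$, the function $\alpha_j^{\delta/2}|\inner{\cdot,e_j}|$ is $1$-Lipschitz on $H^\delta$ and vanishes on this line. Thus, for a stationary solution,
\begin{equation}\label{lower}
\WW_{1,H^\delta}(\Pi_1\nu_\mu,\nu)\geq\alpha_j^{\delta/2}\,\E|\inner{\xi,e_j}|\geq\frac12\,\alpha_j^{\delta/2}\,\E|\inner{u_\mu(\mu)-\xi,e_j}|.
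\end{equation}
We integrate the formula of Lemma \ref{frozen} over $s\in[0,1]$, with $h=e_j$. By the stochastic Fubini theorem,
\[\inner{u_\mu(\mu)-\xi,e_j}=m_0+\int_0^\mu\big\langle\big(1-e^{-(1-t/\mu)\gamma(\xi)}\big)e_1,e_j\big\rangle\,d\beta_1(t)+R_0,\]
where $m_0$ is $\mathcal F_0$-measurable and $\E|R_0|\leq c_j\mu$. Conditionally on $\mathcal F_0$, the stochastic integral is a centered Gaussian variable with variance $\mu\,\Sigma_j(\xi)^2$, where
\[\Sigma_j(\fu):=\Big(\int_0^1\inner{e^{-s\gamma(\fu)}e_1,e_j}^2\,ds\Big)^{1/2}.\]
Adding a constant to a symmetric variable does not decrease its first absolute moment. Therefore
\begin{equation}\label{lower2}
\E|\inner{u_\mu(\mu)-\xi,e_j}|\geq\sqrt{2\mu/\pi}\int\Sigma_j\,d\Pi_1\nu_\mu-c_j\mu.
\end{equation}
Choose $z\in\R$ such that $\gamma(ze_1(\cdot))$ is not constant. Then $e^{-\gamma(ze_1)}e_1\notin\R e_1$, and so $\Sigma_j(ze_1)>0$ for some $j\geq2$. Since $\Sigma_j$ is Lipschitz on $H$, we have $\int\Sigma_j\,d\nu>0$. By Theorem \ref{T2}, $\int\Sigma_j\,d\Pi_1\nu_\mu\to\int\Sigma_j\,d\nu$, uniformly in $\nu_\mu$. The conclusion follows from \eqref{lower} and \eqref{lower2}.

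\medskip

\emph{Part 2.} By Weyl's law, we can choose $i_1<j_1<i_2<j_2<\cdots$ such that $\alpha_{j_n}/\alpha_{i_n}\to2$, $\mu_n:=1/\alpha_{i_n}<1$ and $\varpi(\mu_n)\leq n^{-2}$. Let $\sigma_n=n^{-1}(e_{i_n}+e_{j_n})$. The equation is linear and each mode is exponentially stable, so the invariant measures are unique and centered Gaussian.

Let $i,j\in\{i_n,j_n\}$, and denote by $u_i$ and $v_i$ the coordinates of the stationary solution. Set $\mathsf P=\E u_iu_j$, $\mathsf S=\E u_iv_j=-\E v_iu_j$ and $\mathsf K=\E v_iv_j$. The stationarity of $u_iv_j$, $v_iu_j$ and $v_iv_j$ gives
\[\mu\mathsf K=\alpha_j\mathsf P+\mathsf S=\alpha_i\mathsf P-\mathsf S,\qquad2\mu\mathsf K+\mu(\alpha_i-\alpha_j)\mathsf S=n^{-2},\]
so that
\[\mathsf P=\frac{n^{-2}}{\alpha_i+\alpha_j+\mu(\alpha_i-\alpha_j)^2/2}.\]
The covariance under $\nu$ is given by the same formula with $\mu=0$. Consequently, as $n\to\infty$, the variance of $\inner{\fu,e_{i_n}+e_{j_n}}$ is equivalent to $n^{-2}\mu_n(\frac34+\frac47)$ under $\nu_{\mu_n}$, and to $n^{-2}\mu_n(\frac34+\frac23)$ under $\nu$. The function $(2\mu_n^\delta)^{-1/2}|\inner{\cdot,e_{i_n}+e_{j_n}}|$ is $1$-Lipschitz on $H^\delta$. Hence, for large $n$,
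\[\WW_{1,H^\delta}(\Pi_1\nu_{\mu_n},\nu)\geq\lambda\,n^{-1}\mu_n^{(1-\delta)/2}\geq\lambda\,n\,\varpi(\mu_n)\,\mu_n^{(1-\delta)/2}.\]
This completes the proof. \qed

\appendix

\section{Proof of Lemma \ref{positivity}}\label{app}

We use two results on the operator $L=\partial_t+\mathfrak a(t,x)\Delta$, where $\mathfrak a$ is smooth and $\Lambda^{-1}\leq\mathfrak a\leq\Lambda$. Their constants do not depend on the smoothness of $\mathfrak a$.

\begin{enumerate}
\item[(K1)] (Krylov \cite{Kr}; see also \cite[Remark 4.4]{Lin}.) Let $B$ be the unit ball. There are $C,\tau>0$, depending only on $d$ and $\Lambda$, such that every nonnegative $\phi\in W^{1,2}_{d+1}((0,2)\times B)\cap C([0,2]\times\bar B)$ with $L\phi\leq0$ satisfies
\[\big|\{L\phi\leq-1\}\cap((1,2)\times B)\big|\leq C\,\phi(0,0)^\tau.\]
\item[(K2)] (The Harnack inequality of Krylov and Safonov \cite{KS}, applied along a chain of cylinders.) For every compact set $\mathcal K\subset\OO$ there is $C=C(\OO,\mathcal K,\Lambda)$ such that every nonnegative solution of $L\phi=0$ in $(0,2)\times\OO$ satisfies
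\[\sup_{\mathcal K}\phi(1,\cdot)\leq C\inf_{[1/4,1/2]\times\mathcal K}\phi.\]
\end{enumerate}

Let $q=\fg y$ be as in Lemma \ref{positivity}. Lemma \ref{kato}, applied to $-q$, gives $q\geq0$.

\emph{Step 1. We can assume that $\fg$ is smooth.} We extend $\fg$ by $\gamma_0$ outside $(0,3)\times\OO$, and we mollify it in $(t,x)$ with kernels supported in $\{t>0\}$. This gives admissible triples $(\fg_n,\fc,\fs)$ such that the derivatives of each $\fg_n$ have deterministic bounds, and $\fg_n\to\fg$ in measure. The corresponding equation \eqref{linear} is uniformly parabolic, in divergence form with bounded coefficients. Hence it has a solution $q_n=\fg_ny_n$, with $q_n(0)=0$ and the same $p$. The difference $q_n-q$ solves \eqref{linear}, with $y_n-y$ in place of $y$, with no source, and with $r=(\fg_n-\fg)y$. By \eqref{basic1}, $y_n\to y$ in $L^2(\Omega\times(0,3)\times\OO)$. Along a subsequence $q_n\to q$ almost everywhere, and by Fatou's lemma it is enough to prove the lemma for $q_n$, with $\eta$ independent of $n$. We drop the index $n$.

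\emph{Step 2. A lower bound without noise.} Let $\bar q=\fg\bar y\geq0$ be the solution of
\[\partial_t\bar q=A\bar y+a,\qquad\bar q(0)=0.\]
We claim that for every $\e>0$ there is a deterministic $\eta_1>0$, independent of $\fg$, such that
\begin{equation}\label{detlower}
\big|\{(t,x)\in(2,3)\times\OO:\bar q<\eta_1\}\big|<\e,\qquad\PP\text{-a.s.}
\end{equation}
Fix $\omega\in\Omega$ and a Borel set $E\subset(2,3)\times\OO$ with $|E|\geq\e$. Let $\phi$ be the solution of
\[\partial_t\phi+\fg^{-1}\Delta\phi=-\mathbf 1_E\ \ \text{in }(0,3)\times\OO,\qquad\phi(3)=0,\qquad\phi|_{\partial\OO}=0.\]
It is nonnegative and belongs to $W^{1,2}_m$ for every finite $m$. Differentiating $\inner{\bar q,\phi}$, we find
\[\int_E\bar q\,dx\,dt=\int_0^3\inner{a,\phi(t)}\,dt.\]
Choose balls $B(x_l,r_0)\subset\OO$, $l\leq J$, which cover $\OO$ up to a set of measure $\e/2$. For some $l$, the part of $E$ lying in $(2,3)\times B(x_l,r_0)$ has measure at least $\e/(2J)$. By (K1), applied to $(t,x)\mapsto\phi(1+t,x_l+r_0x)$, the value $\phi(1,x_l)$ is bounded below by a positive constant. We then apply (K2), with a compact set $\mathcal K$ that contains all the points $x_l$ and satisfies $\int_{\mathcal K}a\,dx>0$. It follows that $\int_E\bar q\,dx\,dt\geq\eta_0$, where $\eta_0>0$ depends only on $\e$, $a$, $\OO$, $\gamma_0$ and $\gamma_1$. This proves \eqref{detlower}, with $\eta_1=\eta_0/(2|\OO|)$.

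\emph{Step 3. Comparison of $q$ with $\bar q$.} Let $K_0=L_f/\gamma_0$ and $\hat q=e^{K_0t}q=\fg\hat y$. Then
\[d\hat q=(A\hat y+\hat p)\,dt+\sum_i\fs_i\hat y\,d\beta_i,\qquad\hat p=(K_0\fg+\fc)\hat y+e^{K_0t}p\geq a.\]
For $m\geq1$ we apply \eqref{ito} to $\theta_m=\bar q-m\hat q$, with $j=j_{\e'}$ and $\phi=e_1$. Since $a-m\hat p\leq0$, we get
\[\E\int_\OO j_{\e'}(\theta_m(t))\,e_1\,dx\leq I_{\e'}(m)+\frac{L_\sigma}{2\gamma_0^2}\,\E\int_0^t\!\!\int_\OO j_{\e'}''(\bar q-m\hat q)\,m^2\hat q^2\,e_1\,dx\,ds,\]
where $I_{\e'}(m)=\E\int_0^t\inner{A(\bar y-m\hat y),j_{\e'}'(\theta_m)e_1}\,ds$. By \eqref{kato2}, $I_{\e'}(m)$ is bounded above, locally uniformly in $m$, and $\limsup_{\e'\to0}I_{\e'}(m)\leq0$. The It\^o correction does not vanish in the limit, but its logarithmic average in $m$ is bounded. Indeed, the change of variable $z=m\hat q$ gives, for every $M>1$,
\[\int_1^Mj_{\e'}''(\bar q-m\hat q)\,m^2\hat q^2\,\frac{dm}m\leq\int_0^\infty j_{\e'}''(\bar q-z)\,z\,dz\leq\bar q.\]
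Moreover, testing the equation for $\bar q$ with $e_1$, we get $\norm{\bar q(s)}_e\leq3\norm a_e$. We integrate with respect to $dm/m$ on $[1,M]$ and let $\e'\to0$. Since $\theta_m$ is nonincreasing in $m$, we obtain
\begin{equation}\label{logbound}
\E\norm{(\bar q(t)-M\hat q(t))^+}_e\leq\frac c{\log M},\qquad t\in[0,3],
\end{equation}
with $c$ independent of the triple.

\emph{Step 4. Conclusion.} Choose $\eta_2>0$ such that $|\{e_1<\eta_2\}|\leq\e$, and let $\eta=\eta_1e^{-3K_0}/(2M)$. At the points where $q<\eta$, $\bar q\geq\eta_1$ and $e_1\geq\eta_2$, we have $(\bar q-M\hat q)^+e_1\geq\eta_1\eta_2/2$. By \eqref{detlower}, \eqref{logbound} and Chebyshev's inequality,
\[\E\int_2^3|\{q(t)<\eta\}|\,dt\leq2\e+\frac{2c}{\eta_1\eta_2\log M}.\]
For $M$ large the right-hand side is at most $3\e$. As $\e$ is arbitrary, the lemma is proved. \qed

\end{document}
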